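\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,paralist}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GO}{\mathsf{GO}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\barwedge}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Lengths of Projectivities of Singular Subspaces in Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
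\keywords{polar spaces, projectivities, perspectivities, matrix pencils}

\begin{abstract}
We show that, in every thick polar space of rank at least $3$, each self-projectivity of a non-maximal singular subspace is a product of at most six perspectivities, and that six is best possible. Over commutative fields we find the exact number needed for each self-projectivity. For maximal singular subspaces there is no uniform bound, and over commutative fields we determine the products of $s$ perspectivities for every $s\neq5$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BM}, Busch and Van Maldeghem determine the projectivity groups of the irreducible residues of thick polar spaces of rank $r\geq3$. This continues work of Knarr \cite{Kna} on generalised polygons, and of Busch, Schillewaert and Van Maldeghem \cite{BSM} on simply laced buildings. Parts $(i)$ and $(ii)$ of the main theorem of \cite{BM} concern the group $\Pi_\leq(U)$ induced on a singular subspace $U$ itself, and its even part $\Pi^+_\leq(U)$. If $U$ is not maximal, then $\Pi^+_\leq(U)$ is the full linear group. If $U$ is maximal and the polar space is embeddable, then it is generated by the homologies with factors in a certain set.

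These results do not say how many perspectivities it takes to produce a given element. We call the least such number its \emph{length}. For non-maximal $U$, the proof in \cite{BM} uses projections inside a larger singular subspace, and when $U$ is submaximal, the number of these has to grow linearly with $r$. Our first result is that the length is nevertheless bounded by an absolute constant.

\begin{theo}\label{A}
Let $\Delta$ be a thick polar space of rank at least $3$, embeddable or not, and let $U$ be a non-maximal singular subspace.
\begin{compactenum}[$(i)$]
\item Every even self-projectivity of $U$ has length at most $6$, and every odd one has length at most $5$.
\item If $\Delta$ is orthogonal or symplectic, then every even self-projectivity of $U$ has length at most $4$.
\end{compactenum}
None of the numbers $4,5,6$ can be lowered.
\end{theo}

Over commutative fields we can decide for each individual element whether $s$ perspectivities suffice. We use the following notation, which is explained in Sections~\ref{pre} and~\ref{red}. Let $q$ be the (pseudo-)quadratic form of $\Delta$, with involution $\sigma$ and associated sesquilinear form $f$. Let $k\geq2$ be the vector dimension of $U$, and put $W=U^\perp/U$ and $w=\dim W$. A \emph{value} is a non-zero scalar representing $q(x)$ for some $x\in W$, and a \emph{$q$-matrix} is the matrix analogue of this notion. Finally, $\delta$ is the standard polarity of $U$. Every product of $s$ perspectivities from $U$ to itself has the form $\delta^sg$, with $g$ an invertible matrix.

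\begin{theo}\label{B}
Let $\Delta$ be a thick embeddable polar space of rank at least $3$ over a commutative field $\K$, let $U$ be a singular subspace, maximal or not, and let $g\in\GL_k(\K)$. Then $\delta^sg$ is a product of $s$ perspectivities if, and only if, the following holds after multiplying $g$ by a suitable non-zero scalar.
\begin{compactenum}[$(i)$]
\item For $s=3$: $g$ is a $q$-matrix.
\item For $s=4$ and $\Delta$ orthogonal: each elementary divisor $\pi^m$ of $g$ of odd multiplicity exactly divides $tq(x)-q(y)$ for some $x,y\in W[t]$.

For $s=4$ and $\Delta$ Hermitian: the invariant factors $d_k\mid\cdots\mid d_2\mid d_1$ of $g$ satisfy $d_{i+2w}\mid d_i^\sigma$ whenever $i+2w\leq k$.

For $s=4$ and $\Delta$ symplectic there is no condition.
\item For $s=5$ there is no condition, provided that $U$ is not maximal, or $\Delta$ is symplectic, or $\Delta$ is Hermitian with $w>0$.
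\item For $s\geq6$: $\det g$ is a product of $(s-2)k$ values.
\end{compactenum}
\end{theo}

There is no restriction on the size or the characteristic of $\K$, and $w$ may be infinite. It follows that, over a commutative field, all lengths are at most $7$, unless $U$ is a maximal singular subspace of a quadric of even rank. In that case they can be unbounded. The length $7$ does occur, and so the criterion in $(iv)$ does not extend to $s=5$.

Parts $(iii)$ and $(iv)$ of the main theorem of \cite{BM} concern the upper residue of $U$, on which a self-projectivity acts through an isometry of $W$. Our last result says when one chain of perspectivities can produce prescribed maps on both residues. If the value $a$ represents $q(x)$, then we write $r_{x,a}$ for the isometry $z\mapsto z-xa^{-1}f(x,z)$ of $W$.

\begin{theo}\label{C}
In the situation of Theorem~\ref{B}, let $\K$ be infinite, let $s\geq6$, and let $g$ be non-scalar if $s=6$. Let $h$ be an isometry of $W$ with $f(z,hz-z)\neq0$ for some $z\in W$. Then some closed chain of $s$ perspectivities induces both $\delta^sg$ on $U$ and $h$ on $W$ if, and only if, one can write
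\[h=r_{x_1,a_1}\cdots r_{x_n,a_n},\qquad n=(s-2)k,\qquad a_1\cdots a_n=\det(cg),\quad c\in\K^\times.\]
\end{theo}

Three cases remain open. We do not settle $s=5$ for maximal singular subspaces of quadrics and of Hermitian polar spaces with $w=0$. Over non-commutative skew fields and Cayley algebras, we do not determine the exact length of each element within the bounds of Theorem~\ref{A}. Finally, we do not treat maximal singular subspaces over these rings.

The closest quantitative results that we know of belong to matrix theory. The symplectic case rests on Frobenius' theorem that every matrix is a product of two symmetric ones, and is close to the factorisation theorem of Jin, Lin and Xiao \cite{JLX}. For Hermitian polar spaces over $\mathbb C$ with $w=0$, the cases $s=4$ and $s=6$ correspond to the classical results on products of two and of four Hermitian matrices, see \cite{Rad}. Our step from $s=4$ to $s=6$ follows Sourour's approach \cite{Sou} to results of this kind. For definite real forms, the pencils in Section~\ref{four} are of the type studied by Mehl, Mehrmann and Wojtylak \cite{MMW}. Further borrowed ideas are credited where they are used.

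We proceed as follows. Section~\ref{pre} fixes the notation, and Section~\ref{red} translates chains of perspectivities into matrices. Section~\ref{four}, which contains most of the work, determines the products of four perspectivities. We prove Theorem~\ref{A} in Section~\ref{nonmax}, complete the proof of Theorem~\ref{B} in Section~\ref{max}, and prove Theorem~\ref{C} in Section~\ref{both}. The resulting bounds are collected in Section~\ref{concl}.

\section{Preliminaries}\label{pre}

\subsection{Chains of perspectivities}
Throughout, $\Delta$ is a thick polar space of finite rank $r\geq3$, and $U$ is a singular subspace containing a line. (For a point, Theorem~\ref{A} is trivial.) We compose maps from right to left. If $U'$ is opposite $U$, then the \emph{perspectivity} $U\per U'$ maps a subspace $S$ of $U$ to $S^\perp\cap U'$. A \emph{closed chain of length $s$} is a sequence $U=U_0,U_1,\ldots,U_s=U$ in which consecutive members are opposite. It induces the self-projectivity $U_0\per U_1\per\cdots\per U_s$, and we denote the set of all these by $\Pi_s$. Clearly $\Pi_2=\{\id\}$ and $\Pi_s^{-1}=\Pi_s\subseteq\Pi_{s+2}$.

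\begin{lem}\label{glue}
We have $\Pi_s\Pi_{s'}\subseteq\Pi_{s+s'-2}$. Moreover, $\Pi_s$ is invariant under conjugation by the collineations of $\Delta$ stabilising $U$, and by $\Pi^+_\leq(U)$.
\end{lem}

\begin{proof}
Collineations map chains to chains, and each member of $\Pi_\leq^+(U)$ is induced by a collineation \cite[Theorem~3.1]{BM}. This gives the second assertion. The unipotent radical of the stabiliser of $U$ fixes $U$ pointwise and is transitive on the subspaces opposite $U$, see \cite[Lemma~3.2]{BM}. So, given two closed chains, we may assume that the first ends with $U',U$ and the second starts with $U,U'$. Now cancel $U'\per U\per U'$.
\end{proof}

\subsection{Embeddable polar spaces}\label{forms}
Let $\LL$ be a skew field with an anti-automorphism $\sigma$ of order at most $2$, and let $\eps=\pm1$. Let $\Lambda$ be an additive group with
\[\{a-\eps a^\sigma\mid a\in\LL\}\subseteq\Lambda\subseteq\{a\in\LL\mid a+\eps a^\sigma=0\}\]
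and $b^\sigma\Lambda b\subseteq\Lambda$ for all $b\in\LL$. A sesquilinear form $\beta$ on a right vector space $V$ gives rise to
\[q(x)=\beta(x,x)+\Lambda,\qquad f(x,y)=\beta(x,y)+\eps\beta(y,x)^\sigma,\]
and then $q(x+y)=q(x)+q(y)+f(x,y)$. If $q$ is anisotropic on the radical of $f$, then the subspaces on which $q$ and $f$ vanish form a polar space. By \cite[Chapter~8]{Tits}, every embeddable $\Delta$ arises in this way, and after rescaling the form we are in one of the following cases.
\begin{compactitem}
\item \emph{Orthogonal}: $\sigma=\id$, $\eps=1$ and $\Lambda=0$.
\item \emph{Symplectic}: $\sigma=\id$, $\eps=-1$ and $\Lambda=\LL$.
\item \emph{Pseudo-quadratic}: $\sigma\neq\id$, $\eps=-1$ and $1\in\Lambda=\{a+a^\sigma\mid a\in\LL\}$. If $\LL$ is commutative, then $\Delta$ is \emph{Hermitian}; here $\Lambda$ is the fixed field of $\sigma$, and $f$ is non-degenerate.
\end{compactitem}
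We write $\K$ for $\LL$ when it is commutative. We identify $W=U^\perp/U$ with $(U+U')^\perp$, for any $U'$ opposite $U$. If $U$ is maximal, then $q$ is anisotropic on $W$; otherwise $W$ contains a hyperbolic plane. A \emph{value} is an element $a\neq0$ with $a+\Lambda=q(x)$ for some $x\in W$. Values exist since $\Delta$ is thick, and if $U$ is not maximal, then every non-zero element is a value.

A row $X=(x_1,\ldots,x_n)$ of vectors is also viewed as a linear map on $\LL^n$, and $f(X,Y)$ denotes the matrix $(f(x_i,y_j))$; likewise for $\beta$. We write $A^*$ for the $\sigma$-conjugate transpose of $A$, and $A^{-*}$ for the inverse of $A^*$. We fix a basis $e$ of $U$ and identify $U$ with $\LL^k$. The \emph{standard polarity} $\delta$ maps a subspace $S$ of $\LL^k$ to $\{v\mid v^*S=0\}$. Note that $\delta^2=\id$ and $\delta g\delta=g^{-*}$.

Every $g\in\GL_k(\LL)$ extends to an isometry of $V$ acting trivially on $W$. Hence $\Pi_s$ is invariant under conjugation by $\GL_k(\LL)$.

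\subsection{Three theorems on matrices}
We will use the following results.
\begin{compactenum}[(M1)]
\item (Frobenius, see \cite{TZ}.) Every invertible matrix over a field equals $A^{-1}B$ for some invertible symmetric matrices $A,B$ over that field.
\item (Sourour \cite{Sou}.) Let $g\in\GL_k(\K)$ be non-scalar, and let $b_i,c_i\in\K$ satisfy $\prod_{i=1}^kb_ic_i=\det g$. Then $g=g_1g_2$, where $g_1,g_2\in\GL_k(\K)$ have eigenvalues $b_1,\ldots,b_k$ and $c_1,\ldots,c_k$, respectively.
\item (Thompson \cite{Tho}.) Let $S$ be an $n\times n$ matrix over a principal ideal domain, with invariant factors $d_n\mid\cdots\mid d_1$. Then $d'_n\mid\cdots\mid d'_1$ are the invariant factors of $S+xy$, for some column $x$ and some row $y$, if, and only if, $d_{i+1}\mid d'_i$ and $d'_{i+1}\mid d_i$ for all $i<n$.
\end{compactenum}

\section{Reduction to matrices}\label{red}

In this section $\Delta$ is embeddable.

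\subsection{Matrices attached to the form}

\begin{defn}
An $n\times n$ matrix $A$ \emph{represents} a row $X$ of $n$ vectors if $A+\eps A^*=f(X,X)$ and $u^*Au+\Lambda=q(Xu)$ for all $u\in\LL^n$. It is a \emph{$q$-matrix} if it represents a row of vectors of $W$.
\end{defn}

The following rules are immediate.
\begin{compactenum}[(Q1)]
\item If $A$ represents $X$, then so do $\eps A^*$ and $A+G-\eps G^*$ for every $G$, and $B^*AB$ represents $XB$. Hence, if $A$ is invertible, then $\eps A^{-1}$ and $A^{-*}$ represent $XA^{-1}$.
\item If $A_i$ represents $X_i$, $i=1,2$, then $\left(\begin{smallmatrix}A_1&f(X_1,X_2)\\0&A_2\end{smallmatrix}\right)$ represents $(X_1,X_2)$. Hence any sequence of values is the diagonal of an upper triangular $q$-matrix, and also of a lower triangular one.
\end{compactenum}

A matrix $C$ is \emph{alternating} if $u^*Cu=0$ for all $u$. For $C\neq0$ this forces $\sigma=\id$. The next lemma is well known, compare \cite{Wall}.

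\begin{lem}\label{tri}
If $|\LL|>2$, then every invertible matrix $C$ which is not alternating is congruent to an upper triangular matrix.
\end{lem}

\begin{proof}
View $C$ as a form and choose $u$ with $C(u,u)\neq0$. Then $C$ is non-degenerate on $H=\{v\mid C(v,u)=0\}$, and induction applies unless $H\neq0$ and $C$ is alternating on $H$. In that case $\sigma=\id$ and $\dim H\geq2$. Choose $v,v'\in H$ with $C(u,v)=0$ and $C(v,v')=1$, and choose $c\neq0$ such that $u'=u+cv'$ satisfies $C(u',u')\neq0$. For $x=cu-C(u,u')v$ we find $C(x,u')=0$ and $C(x,x)=c^2C(u,u)\neq0$. So induction applies after replacing $u$ by $u'$.
\end{proof}

\subsection{The matrix of a closed chain}
Let $U_0,\ldots,U_s$ be a closed chain with $s\geq3$. Put $e_s=e$, and choose successively bases $e_{s-1},\ldots,e_1$ of $U_{s-1},\ldots,U_1$ with $f(e_i,e_{i+1})=I$. We call $g=f(e_1,e_s)$ \emph{the matrix of the chain}. Put $N_{ij}=f(e_i,e_j)$ if $i<j$, and $N_{ij}=0$ otherwise, and define the block matrix
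\[\omega=\bigl(N_{ij}-f(e_i,e_s)\,g^{-1}f(e_1,e_j)\bigr)_{2\leq i,j\leq s-1}.\]
It is modelled on the quadratic space that computes the Maslov index, see \cite{Thomas}.

\begin{prop}\label{chain}
The chain induces $\delta^sg$. The matrix $\omega$ is invertible and represents $(X_2,\ldots,X_{s-1})$, where $X_i$ is the projection of $e_i$ onto $W$ in $V=U\oplus W\oplus U_1$. If $\LL$ is commutative, then $\det\omega^{-1}=\det((-1)^sg)$.
\end{prop}

\begin{proof}
In the chosen bases, $U\per U_1$ is $\delta g$, and every further perspectivity is $\delta$.

The matrix $(N_{ij})_{2\leq i,j\leq s-1}$ represents $(e_2,\ldots,e_{s-1})$, by (Q2). The component in $U$ of a vector $y$ is $y_U=e_sg^{-1}f(e_1,y)$. Hence $f(x,e_s)g^{-1}f(e_1,y)=f(x_{U_1},y_U)$, and so the matrix that we subtracted represents the projection of $(e_2,\ldots,e_{s-1})$ onto $U\oplus U_1$. The difference $\omega$ therefore represents the projection onto $W$.

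Finally, the matrix $(N_{ij})$ with $1\leq i\leq s-1$ and $2\leq j\leq s$ is block unitriangular, and $\omega$ is the Schur complement of its upper right block $g$. This gives the remaining assertions.
\end{proof}

\begin{coro}\label{three}
The set $\Pi_3$ consists of the maps $\delta A$, with $A$ an invertible $q$-matrix.
\end{coro}

\begin{proof}
For $s=3$ we have $\omega=-g^{-1}$, so $-\eps g=\eps\omega^{-1}$ is a $q$-matrix. Conversely, let $\omega$ be any invertible $k\times k$ matrix representing a row $X$ in $W=(U+U')^\perp$, and let $e'$ be the basis of $U'$ with $f(e',e)=I$. Then
\[e_1=-e'\omega^{-*},\qquad e_2=e'+X-e\omega,\qquad e_3=e\]
span the members of a closed chain with matrix $-\omega^{-1}$ and with $X_2=X$. Take $\omega=\eps A^{-1}$.
\end{proof}

This proves Theorem~\ref{B}$(i)$.

\begin{coro}\label{det}
Over a commutative field, the matrix $g$ of a closed chain of length $s\geq3$ is such that $\det g$ or $\det(-g)$ is a product of $(s-2)k$ values.
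\end{coro}

\begin{proof}
Since $\eps\omega^{-1}$ is a $q$-matrix, it suffices to show that the determinant of an invertible $n\times n$ $q$-matrix $A$ is a product of $n$ values. This is trivial if $|\K|=2$. The set of values is closed under multiplication by norms $b^\sigma b$. So Lemma~\ref{tri} settles the case that $A$ is not alternating. If $A$ is alternating, then $\sigma=\id$, $n$ is even and $\det A$ is a square. So $\det A$ differs from $a^n$ by a square, for any value $a$.
\end{proof}

\subsection{Quotients}
We call $g$ a \emph{quotient} if $g=A^{-1}B$ for invertible $q$-matrices $A,B$. By (Q1), this only depends on the similarity class of $g$. Since $A^{-1}B=(\delta A)^{-1}(\delta B)$, every quotient of size $k$ belongs to $\Pi_4$.

\begin{lem}\label{quot}
\begin{compactenum}[$(i)$]
\item Let $\LL$ be commutative, and let $g_i=A_i^{-1}B_i$, $i=1,2$, where $A_i,B_i$ are invertible and represent rows in a subspace $W_i$ of $W$. If $W_1\perp W_2$, or if $g_1$ and $g_2$ have coprime characteristic polynomials, then $g_1\oplus g_2$ is a quotient.
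\item Let $\Delta$ be symplectic or pseudo-quadratic, and let $\FF\subseteq\Lambda$ be a central subfield of $\LL$, for instance the prime field. Then every invertible matrix over $\FF$ is a quotient.
\end{compactenum}
\end{lem}

\begin{proof}
For $(i)$, combine $A_1,A_2$ and $B_1,B_2$ as in (Q2). The resulting quotient is block triangular with diagonal blocks $g_1,g_2$, and under either hypothesis it is similar to $g_1\oplus g_2$. For $(ii)$, note that symmetric matrices over $\FF$ represent the zero row, and apply (M1).
\end{proof}

\section{Products of four perspectivities}\label{four}

In this section we prove Theorem~\ref{B}$(ii)$. The symplectic case follows from Lemma~\ref{quot}$(ii)$, so $\Delta$ is orthogonal or Hermitian. Put $R=\K[t]$, and extend $\sigma$ to $R$ by $t^\sigma=t$. The letter $\pi$ denotes a monic irreducible polynomial, and $\nu$ the corresponding valuation. In the orthogonal case we put
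\[\phi(x,y)=tq(x)-q(y),\qquad x,y\in W[t].\]
The condition in Theorem~\ref{B}$(ii)$ then says that $\nu(\phi(z))=m$ for some $z\in W[t]^2$.

\subsection{Necessity}

\begin{prop}\label{nec}
The matrix $g$ of a closed chain of length $4$ satisfies the condition of Theorem~\ref{B}$(ii)$.
\end{prop}

\begin{proof}
Put $a=f(e_1,e_3)$ and $b=f(e_2,e_4)$. The matrices
\[\omega=\begin{pmatrix}-bg^{-1}&I-bg^{-1}a\\-g^{-1}&-g^{-1}a\end{pmatrix}\quad\text{and}\quad\omega'=\begin{pmatrix}-bg^{-1}&\eps g^{-*}\\-g^{-1}&0\end{pmatrix}\]
represent $X=(X_2,X_3)$ and $X'=(X_2,0)$, respectively. In the pencil $P=t\omega'-\omega$, subtract $b$ times the second block row from the first. This gives
\[\begin{pmatrix}0&\eps tg^{-*}-I\\(1-t)g^{-1}&g^{-1}a\end{pmatrix}.\]
So at each $\pi\neq t-1$, the pencil $P$ has the same elementary divisors as $\eps g^*$.

Suppose $\Delta$ is Hermitian, with $w$ finite. Then $P-P^*=tf(X',X')-f(X,X)$ is a sum of $2w$ matrices of rank at most $1$. By (M3), the invariant factors of $P$ satisfy $d_{i+2w}\mid d_i^\sigma$. This condition is void at $t-1$, so it holds for $-g^*$, and hence for $g$.

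Suppose $\Delta$ is orthogonal. At $\pi=t-1$ there is nothing to prove, since $\phi(0,\pi^jx)=-\pi^{2j}q(x)$ and $\phi(\pi^jx,\pi^jx)=\pi^{2j+1}q(x)$. For any other $\pi$, view $P$ as a bilinear form over the local ring $R_{(\pi)}$. We have $P(v,v)=\phi(X'v,Xv)$. So it suffices to prove the following, for every bilinear form $P$ with non-zero determinant on a free $R_{(\pi)}$-module: \emph{if no $P(v,v)$ has valuation $m$, then the invariant factor $\pi^m$ has even multiplicity.}

Let $j$ be the least valuation of an entry of $P$. If some $P(v,v)$ has valuation $j$, then $j\neq m$, and we let $H$ be the span of $v$. Otherwise $\pi^{-j}P$ is alternating and non-zero modulo $\pi$, and we let $H$ be a submodule of rank $2$ on which it is unimodular. In both cases the module is the direct sum of $H$ and $H'=\{v\mid P(H,v)=0\}$. The matrix of $P$ becomes block triangular. Its off-diagonal block is divisible by $\pi^j$, and so it can be cleared using $P|_H$. Hence the invariant factors of $P$ are those of $P|_{H'}$, together with $\pi^j$ once in the first case and twice in the second. Induction completes the proof.
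\end{proof}

\subsection{Non-maximal singular subspaces of quadrics}
Here $W$ contains a hyperbolic plane. So $A$ is a $q$-matrix as soon as $u^*Au$ is a product of two linear forms in $u$. The following counterpart of (M1) therefore shows that every $g\in\GL_k(\K)$ is a quotient, namely $A^{-1}(Ag)$.

\begin{prop}\label{hyp}
Let $g$ be an automorphism of a finite-dimensional vector space $M$ over any field. Then there is a non-degenerate bilinear form $A$ on $M$ such that $A(u,u)$ and $A(u,gu)$ are both products of two linear forms in $u$.
\end{prop}

\begin{proof}
Suppose first that $\dim M$ is odd. In this case we allow $g$ to be singular. View $M$ as an $R$-module through $g$, and write $M=Rm_1\oplus\cdots\oplus Rm_n$, where $m_i$ has annihilator $d_iR$ and $d_{i+1}\mid d_i$. Put $N=Rm_2\oplus\cdots\oplus Rm_n$.

\textbf{Step 1: an alternating form.} Let $\mathsf{res}$ denote the coefficient of $t^{-1}$ in the expansion of a rational function at infinity. Define a bilinear form $C$ on $M$ by
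\[C(am_i,bm_{i+1})=-C(bm_{i+1},am_i)=\mathsf{res}(ab/d_{i+1}),\qquad a,b\in R,\]
and $C(Rm_i,Rm_j)=0$ for $|i-j|\neq1$. Then $C(au,v)=C(u,av)$ and $C(u,au)=0$ for all $a\in R$. If the first non-zero component of $u\in N$ lies in $Rm_j$, then $C(Rm_{j-1},u)\neq0$. So $N$ meets the radical of $C$ trivially.

Let $N^\perp$ be the submodule orthogonal to $N$ with respect to $C$, and let $M'$ be its image in the cyclic module $M/N$. We have $\dim N^\perp=\dim M-\dim N$, and $\dim(N\cap N^\perp)\equiv\dim N$ modulo $2$. Hence $\dim M'$ is odd, say $2\ell+1$. Moreover $M'$ is cyclic, so $N^\perp=Ru+(N\cap N^\perp)$ for some $u$. It follows that $C$ vanishes on $N^\perp\times N^\perp$.

\textbf{Step 2: a Bezoutian on $M/N$.} Identify $M/N$ with the module of $\K$-linear functionals $\xi$ on $R$ vanishing on $d_1R$, where $(t\xi)(a)=\xi(ta)$. Then $M'$ consists of the functionals vanishing on $d'R$, for some $d'$ of degree $2\ell+1$. So $\xi(1),\ldots,\xi(t^{2\ell})$ are coordinates on $M'$. Put $p=(t+1)^\ell$ and
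\[F=\sum F_{ij}t_1^it_2^j=p(t_2)^2+t_1\frac{(p(t_2)-p(t_1))^2}{t_2-t_1}\in\mathbb Z[t_1,t_2],\]
and define $A_0(\xi,\eta)=\sum F_{ij}\xi(t^i)\eta(t^j)$. Both $F-p(t_1)p(t_2)$ and $t_2F-t_2p(t_2)^2$ change sign when $t_1$ and $t_2$ are interchanged. So they are integral combinations of the polynomials $t_1^it_2^j-t_1^jt_2^i$, and in every characteristic we obtain
\[A_0(\xi,\xi)=\xi(p)^2,\qquad A_0(\xi,t\xi)=\xi(1)\,\xi(tp^2).\]
The polynomial $F$ has total degree $2\ell$, and $F_{i,2\ell-i}$ equals $1$ for $i\leq\ell$ and $-1$ for $i>\ell$. Hence $A_0$ is non-degenerate on $M'$.

\textbf{Step 3: the sum.} Pull $A_0$ back to $M$ and put $A=C+A_0$. Then $A(u,u)$ and $A(u,gu)$ have the required form. Suppose $A(u,M)=0$. Then $C(u,N)=0$, so $u\in N^\perp$. Consequently $A_0(u,N^\perp)=A(u,N^\perp)=0$, and so $u\in N$ by Step~2. But then $C(u,M)=0$, and $u=0$ by Step~1. So $A$ is non-degenerate.

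Now let $\dim M$ be even. Apply the above to $M\oplus\K u_0$, with $gu_0=0$. Since $g$ is invertible on $M$, we have $u_0\notin N$. So $u_0$ corresponds to a non-zero multiple of evaluation at $0$, and $A(u_0,u_0)\neq0$ because $p(0)=1$. Hence $H=\{v\mid A(v,u_0)=0\}$ is a complement of $\K u_0$ on which $A$ is non-degenerate. For $v\in H$, let $g'v$ be the projection of $gv$ onto $H$ along $u_0$. Then $A(v,g'v)=A(v,gv)$, and $(H,g')$ is isomorphic to $(M,g)$.
\end{proof}

\subsection{A linearisation lemma}
In the remaining cases we first construct a matrix over $R$ with the required behaviour at one prime. The next lemma turns it into a quotient. Its proof starts with a block Kronecker linearisation, as in \cite{DLPV}.

\begin{lem}\label{lin}
Let $W_0$ be a subspace of $W$ on which $q$ is anisotropic. Let $X,Y$ be rows of $n$ elements of $W_0[t]$, let $G$ be an $n\times n$ matrix over $R$, and suppose that
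\[S=t\beta(X,X)-\beta(Y,Y)+G-\eps G^*\]
has non-zero determinant. Let $p=p^\sigma\in R$, with $p(0)\neq0$. Then there are invertible matrices $A,B$, representing rows in $W_0$, such that the elementary divisors of $A^{-1}B$ are those of $S$ that divide a power of $p$.
\end{lem}

\begin{proof}
Let $d$ bound the degrees of $X,Y,G$, and let $\Theta\colon R^n\to R^{n(d+1)}$ be the map $v\mapsto(v,tv,\ldots,t^dv)$. Then $X=X_0\Theta$, $Y=Y_0\Theta$ and $G=\Theta^*G_0\Theta$, with $X_0,Y_0,G_0$ constant. Let $L\colon R^{n(d+1)}\to R^{nd}$ be the map $(v_0,\ldots,v_d)\mapsto(v_i-tv_{i-1})_{1\leq i\leq d}$, and put
\[tA-B=\begin{pmatrix}t\beta(X_0,X_0)-\beta(Y_0,Y_0)+G_0-\eps G_0^*&-\eps L^*\\L&0\end{pmatrix}.\]
By (Q1), the constant matrices $A$ and $B$ represent $(X_0,0)$ and $(Y_0,0)$. Since $L$ is surjective and its kernel is the image of $\Theta$, the pencil $tA-B$ is equivalent over $R$ to $S\oplus I$.

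View $A$ and $B$ as forms on a vector space $T$. By the Weierstrass decomposition of a regular pencil, we can write $T=M'\oplus M_1'=M\oplus M_1$ with the following properties. Both forms vanish on $M'\times M_1$ and on $M_1'\times M$. The determinant of the pencil on $M_1'\times M_1$ is coprime to $p$. The form $A$ pairs $M'$ and $M$ perfectly. Finally, $B(v,u)=A(v,gu)$ for all $v\in T$ and $u\in M$, where $g\in\GL(M)$ has the required elementary divisors. It suffices to show that $A$ is non-degenerate on $M\times M$, for then we can restrict $A$ and $B$ to $M$.

If $A(u,u)=0$, then $(X_0,0)u=0$ by anisotropy, and so $A(u,v)=-\eps A(v,u)^\sigma$ for all $v\in T$. The same holds for $B$. In particular, the left and right radicals of $A|_M$ coincide; call this space $N$. Let $u\in N$. Then $B(u,u)=A(u,gu)=0$, and so for $v\in M$ we find
\[A(v,gu)=B(v,u)=-\eps B(u,v)^\sigma=-\eps A(u,gv)^\sigma=0.\]
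Hence $gu\in N$. For all $v\in T$ we now obtain $B(u,v)=-\eps A(v,gu)^\sigma=A(gu,v)$. Also, $A(N,M)=0$ implies $N\subseteq M_1'$. If $g_0$ is a matrix of $g|_N$, it follows that $\det(t-g_0^*)$ divides the determinant of the pencil on $M_1'\times M_1$. As it also divides a power of $p^\sigma=p$, we conclude that $N=0$.
\end{proof}

\subsection{Maximal singular subspaces of quadrics}

\begin{prop}\label{aniso}
Let $\Delta$ be orthogonal and $U$ maximal. If $g$ satisfies the condition of Theorem~\ref{B}$(ii)$, then $g$ is a quotient.
\end{prop}

\begin{proof}
By Lemma~\ref{quot}$(i)$ we may assume that all elementary divisors of $g$ are powers of a single $\pi$. Let $m_1<\cdots<m_n$ be the exponents of odd multiplicity, and let $\langle\cdot,\cdot\rangle$ be the polar form of $\phi$. Choose $z_0=(0,y)$ with $0\neq y\in W$, so that $\nu(\phi(z_0))=0$. If some $m_i$ is odd, choose $z_1$ such that $\nu(\phi(z_1))=2c+1$ is odd and minimal. Then $j=\nu(\langle z_0,z_1\rangle)$ is at least $c$, since otherwise $\phi(z_1+\pi^{j+1}z_0)$ would have valuation $2j+1<2c+1$.

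Put $y_i=\pi^{m_i/2}z_0$ if $m_i$ is even, and $y_i=\pi^{(m_i-1)/2-c}z_1$ if $m_i$ is odd. Then $\nu(\phi(y_i))=m_i$. We claim that $\nu(\langle y_i,y_j\rangle)\geq m_i$ for $i<j$. If $m_i$ and $m_j$ have the same parity, this holds because $y_j\in Ry_i$. Otherwise the valuation is at least $(m_i+m_j-1)/2\geq m_i$.

Let $S_0$ be the upper triangular matrix with $\phi(y_i)$ on the diagonal and $\langle y_i,y_j\rangle$ above it. By the claim, $S_0$ is the product of $\diag(\pi^{m_1},\ldots,\pi^{m_n})$ and a matrix which is invertible over $R_{(\pi)}$. The remaining elementary divisors of $g$ come in equal pairs $\pi^m,\pi^m$. For each pair we add a diagonal block $\left(\begin{smallmatrix}0&\pi^m\\-\pi^m&0\end{smallmatrix}\right)$ to $S_0$, and we call the result $S$. Write $(y_1,\ldots,y_n,0,\ldots,0)$ as a pair of rows $X,Y$ in $W[t]$. Then $S-t\beta(X,X)+\beta(Y,Y)$ is alternating, hence of the form $G-G^*$. Apply Lemma~\ref{lin} with $W_0=W$ and $p=\pi$.
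\end{proof}

\begin{remark}
If $f$ is non-degenerate, in particular in characteristic different from $2$, then the condition reads as follows: \emph{whenever $\phi$ is anisotropic over the field $R/\pi R$, each odd power of $\pi$ has even multiplicity.} Indeed, all even valuations occur, and if $\phi$ is anisotropic modulo $\pi$, no others do. If $z$ is a non-zero isotropic vector modulo $\pi$, choose $z'$ with $\nu(\langle z,z'\rangle)=0$. Then $\phi(z)$ or $\phi(z+\pi z')$ has valuation $1$, and so all valuations occur.
\end{remark}

\subsection{Hermitian polar spaces}

\begin{prop}
Let $\Delta$ be Hermitian. If $g$ satisfies the condition of Theorem~\ref{B}$(ii)$, then $g$ is a quotient.
\end{prop}

\begin{proof}
By Lemma~\ref{quot}$(i)$ we may assume that all elementary divisors of $g$ are powers of $\pi$ or of $\pi^\sigma$. Let $\lambda_1\geq\lambda_2\geq\cdots$ and $\mu_1\geq\mu_2\geq\cdots$ be the respective exponents, continued by zeros. If $\lambda=\mu$, then $g$ is similar to a matrix over the fixed field of $\sigma$, and Lemma~\ref{quot}$(ii)$ applies. So we may assume $\pi\neq\pi^\sigma$ and $w>0$. If $w$ is infinite, we replace $W$ by a non-degenerate subspace of dimension $k$.

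The hypothesis says that $\lambda_{i+2w}\leq\mu_i$ and $\mu_{i+2w}\leq\lambda_i$. Split both sequences according to the residue of $i$ modulo $w$, and assign to each residue one vector of an orthogonal basis of $W$. By Lemma~\ref{quot}$(i)$ again, it suffices to treat the case $\lambda_{i+2}\leq\mu_i$, $\mu_{i+2}\leq\lambda_i$, using only the span $W_0$ of one vector $z$ with $f(z,z)\neq0$.

Put $\kappa_i=\max(\lambda_{i+1},\mu_{i+1})$. Applying (M3) twice to $\diag(\pi^{\kappa_1},\ldots,\pi^{\kappa_k})$, we obtain matrices $S_1,S_2$ over $R$ with invariant factors $\pi^{\lambda_i}$ and $\pi^{\mu_i}$, respectively, such that $S_1-S_2$ is a sum of two products of a column and a row. Let $m>\max(\lambda_1,\mu_1)$. By the Chinese remainder theorem, the residues of $a\in R$ and of $a^\sigma$ modulo $\pi^m$ can be prescribed independently. Since $t$ is a unit modulo $\pi$, there are rows $x,y$ over $R$ with
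\[f(z,z)(tx^*x-y^*y)\equiv S_1-S_2\pmod{\pi^m}.\]
For the same reason we can choose $G$ such that $S=\beta(z,z)(tx^*x-y^*y)+G+G^*$ is congruent to $S_1$ modulo $\pi^m$. Then $S^*\equiv S_2$. So $S$ has exponents $\lambda_i$ at $\pi$ and $\mu_i$ at $\pi^\sigma$. Apply Lemma~\ref{lin} with $X=zx$, $Y=zy$ and $p=\pi\pi^\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{B}$(ii)$.

\section{Lengths for non-maximal singular subspaces}\label{nonmax}

\subsection{Embeddable polar spaces}
Theorem~\ref{A}$(ii)$ follows from Proposition~\ref{hyp} and Lemma~\ref{quot}$(ii)$. The next result proves Theorem~\ref{B}$(iii)$ and the embeddable case of Theorem~\ref{A}$(i)$.

\begin{prop}\label{five}
Let $\Delta$ be embeddable. Suppose that $U$ is not maximal, or that $\Delta$ is symplectic, or that $\Delta$ is Hermitian with $w>0$. Then $\delta g\in\Pi_5$ and $g\in\Pi_6$ for all $g\in\GL_k(\LL)$.
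\end{prop}

\begin{proof}
It suffices to find, for each $g$, an invertible $q$-matrix $A$ such that $A^{-1}g$ is a quotient. Indeed, then $\delta g=(\delta A)(A^{-1}g)\in\Pi_3\Pi_4\subseteq\Pi_5$ for all $g$, and hence $g=(\delta A)^{-1}(\delta Ag)\in\Pi_3\Pi_5\subseteq\Pi_6$.

If $\sigma=\id$, then every invertible matrix is a quotient, and any $A$ will do. If $\sigma\neq\id$, then Lemma~\ref{tri} and (Q1) allow us to assume that $g$ is upper triangular. If $U$ is not maximal, let $A$ be an upper triangular $q$-matrix with the same diagonal as $g$. Then $A^{-1}g$ is unipotent. It is therefore similar to a Jordan matrix over the prime field, and Lemma~\ref{quot}$(ii)$ applies.

Finally let $\Delta$ be Hermitian with $w>0$. Since $\K/\Lambda$ has dimension $1$ over the field $\Lambda$, and $q$ is non-zero on $W$, every element of $\K^\times$ is a $\Lambda$-multiple of a value. So we can choose $A$ upper triangular such that all eigenvalues of $A^{-1}g$ lie in $\Lambda$, and Lemma~\ref{quot}$(ii)$ applies again.
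\end{proof}

\begin{exm}\label{sharp}
The bounds of Theorem~\ref{A} are attained. Note that, for $k\geq3$, collineations have even length and dualities have odd length. In particular, a non-trivial collineation has length at least $4$. Now let $U$ be submaximal.

In the real parabolic polar space of rank $5$ we have $k=4$ and $w=3$. For a $q$-matrix $A$, the rank of $A+A^*$ is at most $w$. So $\delta\notin\Pi_3$, and $\delta$ has length $5$.

In the Hermitian polar space of rank $11$ in $\mathbb C^{22}$ we have $k=10$ and $w=2$. Let $g=\diag(I_5,2\mathrm iI_5)$. For $c\in\mathbb C^\times$, the matrix $cg$ has $d_1=d_5=(t-c)(t-2\mathrm ic)$. The two roots are not both real, and they have different absolute values. So $d_5\nmid d_1^\sigma$, and $g$ has length $6$.
\end{exm}

\subsection{Non-embeddable polar spaces}
Let $\Delta$ be the polar space of rank $3$ attached to a Cayley division algebra $\OO$ over $\K$, with norm $\mathsf n$ and standard involution $x\mapsto\overline x$. Note that $\K$ is infinite. Now $U$ is a line, which we identify with $\OO\cup\{\infty\}$. Let $\GO^+$ be the group of direct similitudes of $\mathsf n$. It contains the left multiplications $L_a$ and the right multiplications by non-zero elements; we refer to \cite{SV} for such standard facts. We use the following two properties of $\Delta$.
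\begin{compactenum}[(N1)]
\item The group $\Pi^+_\leq(U)$ is doubly transitive and has index $2$ in $\Pi_\leq(U)$. Its stabiliser of $\infty$ consists of the maps $x\mapsto Tx+c$, with $T\in\GO^+$ and $c\in\OO$. This follows from \cite[Proposition~7.1 and Remark~7.3]{BM}.
\item Let $\A\supseteq\K$ be an associative subalgebra of $\OO$. Restricting the coordinates of \cite{DM} to $\A$ yields a subbuilding $\Delta(\A)$, in which $U$ has point set $\A\cup\{\infty\}$. It is the polar space of the hyperbolic form on $\A^6$, with $\sigma$ the standard involution, $\eps=-1$ and $\Lambda=\K$. These identifications are compatible with inclusions of subalgebras.
\end{compactenum}

Let $\cT$ be the set of $\GO^+$-conjugates of the maps $x\mapsto axb$, where $a,b$ are non-zero elements of a common quadratic subfield of $\OO$. It is closed under inverses and under multiplication by $\K^\times$.

\begin{lem}\label{alpha}
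For each $T\in\cT$, the set $\Pi_3$ contains a map $\alpha_T\colon x\mapsto T(\overline x^{-1})+c$, with $c\in\OO$.
\end{lem}

\begin{proof}
Let $a,b\neq0$ lie in the quadratic subfield $\EE$. The proof of Corollary~\ref{three} holds for every $\Lambda$ as in Subsection~\ref{forms}. So $\Delta(\EE)$ contains a closed chain of length $3$ whose matrix is lower triangular, with diagonal $(-\overline a^{-1},\overline b)$ and some lower left entry $\gamma$. By Artin's theorem, $\EE$ and any $x\in\OO$ lie in an associative subalgebra $\A$, and the chain has the same matrix in $\Delta(\A)$. So it maps $x$ to the point $y$ with $-\overline y\,\overline a^{-1}x+\gamma x+\overline b=0$, that is, to $y=a\overline x^{-1}b+a\overline\gamma$.

Now let $S\in\GO^+$ have multiplier $\mu$. Since $\overline x^{-1}=x/\mathsf n(x)$, the map $S\alpha_{\mu^{-1}T}S^{-1}$ has the form required for $STS^{-1}$. It belongs to $\Pi_3$ by Lemma~\ref{glue}.
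\end{proof}

The next lemma is in the spirit of the multiplication theorems of \cite[Chapter~8]{CS}.

\begin{lem}\label{T3}
Every $S\in\GO^+$ is a product of three members of $\cT$.
\end{lem}

\begin{proof}
Let $r_v$ denote the reflection in $v\neq0$, so $r_v(x)=-v\overline xv/\mathsf n(v)$. Then $r_1r_b(x)=\overline bx\overline b/\mathsf n(b)$. Any product $r_vr_{v'}$ is conjugate under $L_v$ to some $r_1r_b$, and hence belongs to $\cT$.

For an isometry $h$ of $\mathsf n$, let $[h]$ be the image of $h-1$. If $v=hz-z\neq0$, then $r_vh$ fixes $z$ and all fixed vectors of $h$. So $[r_vh]$ is a hyperplane of $[h]$. In particular, $h$ is a product of $\dim[h]$ reflections.

Put $a=S(1)$ and $h=L_a^{-1}S$. This is a direct isometry fixing $1$. So $[h]\subseteq1^\perp$, and $\dim[h]$ is even. If $\dim[h]\leq4$, we are done, as $L_a\in\cT$. So let $\dim[h]=6$, and let $\EE=\K(a_0)$ be a quadratic subfield containing $a$. Since $[h]\cap L_{a_0}^{-1}[h]\neq0$, there exists $v\neq0$ with $\EE v\subseteq[h]$. The hyperplane $[r_vh]$ of $[h]$ contains a non-zero $v'\in\EE v$. Hence $S$ is the product of $L_ar_vr_{v'}$ and four reflections.

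It remains to show that $L_ar_vr_{v'}\in\cT$. From $\EE v\perp1$ we deduce $v\perp\EE$. Linearising $\overline u(ux)=\mathsf n(u)x$ then gives $b(vx)=v(\overline bx)$, for all $b\in\EE$ and $x\in\OO$. So $v'=vb$ for some $b\in\EE$, and
\[L_v^{-1}(L_ar_vr_{v'})L_v=L_{\overline a}\,r_1r_b\colon x\mapsto(\overline a\overline b)\,x\,\overline b/\mathsf n(b).\qedhere\]
\end{proof}

\begin{prop}
Every odd self-projectivity of $U$ lies in $\Pi_5$, and every even one lies in $\Pi_6$.
\end{prop}

\begin{proof}
Let $\theta$ be odd. By (N1) we have $\theta\neq\id$, and after conjugation we may assume $\theta(0)=\infty$. Then $\theta\alpha_{\id}^{-1}$ is even and fixes $\infty$. So $\theta(x)=S(\overline x^{-1})+c$ for some $S\in\GO^+$ and $c\in\OO$. By Lemma~\ref{T3} we can write $S=T_1T_2^{-1}T_3$, with $T_i\in\cT$. Multiplying $T_1$ and $T_3$ by mutually inverse scalars, we may assume that $1$ is not an eigenvalue of $T_1T_2^{-1}$.

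Both $\theta\alpha_{T_3}^{-1}$ and $\alpha_{T_1}\alpha_{T_2}^{-1}$ are affine maps with linear part $T_1T_2^{-1}$. Each has a fixed point in $\OO$, so they are conjugate under a translation. The second lies in $\Pi_4$, and hence so does the first. Thus $\theta\in\Pi_4\Pi_3\subseteq\Pi_5$. Consequently every even self-projectivity lies in $\Pi_5\Pi_3\subseteq\Pi_6$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Lengths for maximal singular subspaces}\label{max}

\subsection{The determinant criterion}

\begin{proof}[Proof of Theorem~\ref{B}$(iv)$]
The condition is necessary by Corollary~\ref{det}. Conversely, let $\det g=a_1\cdots a_n$ be a product of $n=(s-2)k$ values.

Let $s=6$. By Proposition~\ref{five} we may assume that $\Delta$ is orthogonal, or Hermitian with $w=0$. We may also assume that $g$ is not scalar. By (M2) we have $g=g_1g_2$, where every eigenvalue $b$ of $g_1$ and of $g_2$ is a product of two values. In the Hermitian case $b=b^\sigma$. In the orthogonal case $b=q(y)/q(x)$ for some $x,y\in W$. Then $\phi(x,y)=q(x)(t-b)$, and so all valuations occur at $t-b$. In both cases Theorem~\ref{B}$(ii)$ gives $g_1,g_2\in\Pi_4$. Hence $g\in\Pi_6$.

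For $s>6$, let $A$ be an upper triangular $q$-matrix with diagonal $a_{n-k+1},\ldots,a_n$, and put $g'=(gA^{-1})^{-*}$. Then
\begin{equation}\label{step}
\delta^sg=(\delta^{s-1}g')(\delta A),\qquad\det g'=a_1^{-\sigma}\cdots a_{n-k}^{-\sigma}.
\end{equation}
By (Q1) each $a_i^{-\sigma}$ is a value. So, by induction, $\delta^sg\in\Pi_{s-1}\Pi_3\subseteq\Pi_s$.
\end{proof}

\begin{coro}\label{seven}
Over a commutative field, every self-projectivity of $U$ has length at most $7$, unless $U$ is maximal and $\Delta$ is orthogonal of even rank.
\end{coro}

\begin{proof}
By Proposition~\ref{five}, two cases remain. If $\Delta$ is Hermitian with $w=0$, then the values form a group, and the condition in Theorem~\ref{B}$(iv)$ does not depend on $s$. If $\Delta$ is orthogonal and $k=r$ is odd, then $\det(cg)$ runs through all square classes as $c$ varies, and so the condition always holds.
\end{proof}

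\subsection{Two examples}
The first example shows that the exception in Corollary~\ref{seven} is needed.

\begin{exm}\label{unb}
Let $\K=\mathbb Q(x_1,x_2,\ldots)$ be a rational function field, let $k=r\geq4$ be even, and let $q$ restrict to the diagonal form $\langle1,x_1,x_2,\ldots\rangle$ on $W$. Taking the exponents modulo $2$ of the lexicographically leading monomial defines a homomorphism $\chi\colon\K^\times\to\bigoplus_{i\geq1}\mathbb Z/2\mathbb Z$. The non-zero terms of $y_0^2+\sum x_iy_i^2$ have distinct images under $\chi$, so their leading monomials do not cancel. Hence $q$ is anisotropic on $W$, and the image of a value has at most one non-zero coordinate.

Let $s\geq6$, $n=(s-2)r$ and $g=\diag(x_1\cdots x_n,1,\ldots,1)$. Then $\delta^sg\in\Pi_s$. Since $r$ is even, $\chi(\det(cg))$ has $n$ non-zero coordinates for every $c\in\K^\times$. By Corollary~\ref{det}, the length of $\delta^sg$ is exactly $s$.
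\end{exm}

The second example shows that the number $7$ in Corollary~\ref{seven} and the range $s\geq6$ in Theorem~\ref{B}$(iv)$ are best possible.

\begin{exm}\label{ex7}
Let $U$ be a plane of the parabolic polar space of rank $3$ over $\mathbb Q_5$, with $q(x)=x^2$ on $W$. The values are the non-zero squares, and $-1$ is one of them. Let $C=\diag(2,5,10)$. As $\det C$ is a square, $\delta C\in\Pi_7$. The form $\langle-1,2,5,10\rangle$ is anisotropic over $\mathbb Q_5$. By Springer's theorem it remains so over every extension $\EE$ of odd degree. Thus
\begin{equation}\label{nosq}
u^*Cu\text{ is neither zero nor a square in }\EE,\text{ for all non-zero }u\in\EE^3.
\end{equation}
Suppose that a closed chain $U_0,\ldots,U_5$ induces $\delta C$.

(I) Let $U_2$ be opposite $U$. Then $\delta C\in\Pi_4\Pi_3$. Since $\delta C$ is an involution, also $\delta C\in\Pi_3\Pi_4$. So $C=cAg$, where $A$ is a $q$-matrix and $g$ is the matrix of a closed chain of length $4$. By Corollary~\ref{det} and its proof, $\det A$ and $\det g$ are squares, and hence so is $c$. As $k=3$, the matrix $g$ has an elementary divisor $\pi^m$ such that $m$, $\deg\pi$ and the multiplicity are all odd. By Proposition~\ref{nec}, the class of $t$ is a square in $\EE=R/\pi R$. Let $u\in\EE^3$ be an eigenvector of $g$ for this eigenvalue. Then $u^*Cu=ct\,u^*Au$ is zero or a square, contradicting \eqref{nosq}.

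(II) Otherwise $U_2$ meets $U$, say $e_5u=e_2v\neq0$. The matrix of the chain is $g=cC$, where again $c$ is a square. We have $gu=f(e_1,e_2)v=v$, and so
\[u^*gu=v^*u=f(e_4v,e_5u)=f(e_4v,e_2v)=-q(e_4v-e_2v).\]
The vector $e_4v-e_2v$ lies in $U_3^\perp$, and $U_3^\perp/U_3$ is isometric to $W$. So $u^*Cu$ is zero or a square, again contradicting \eqref{nosq}.

Hence the polarity $\delta C$ has length $7$.
\end{exm}

\section{Simultaneous action on the lower and the upper residue}\label{both}

If $U_i$ and $U_{i+1}$ are opposite, then $U_i^\perp/U_i$ and $U_{i+1}^\perp/U_{i+1}$ are both naturally isometric to $U_i^\perp\cap U_{i+1}^\perp$. The resulting isometry between them induces the upper perspectivity of \cite{BM}. In this way a closed chain induces an isometry $h$ of $W$. The unipotent radical used in Lemma~\ref{glue} acts trivially on $U^\perp/U$. So the first assertion of that lemma also holds for the pairs $(\delta^sg,h)$ induced by closed chains. Moreover, we can conjugate the first component of such a pair by $\GL_k(\K)$ without changing the second.

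For an invertible matrix $A$ representing a row $X$ in $W$, we define
\[\rho(A,X)\colon W\to W,\quad z\mapsto z-XA^{-1}f(X,z),\]
as in Wall's parametrisation of isometries \cite{Wall}. Direct multiplication shows that
\[\rho(B^*AB,XB)=\rho(A,X),\qquad\rho(A,X)^{-1}=\rho(\eps A^{-1},XA^{-1})\]
for invertible $B$. It also shows that $\rho(A,X)=r_{x_1,a_1}\cdots r_{x_n,a_n}$ if $A$ is upper triangular with diagonal $a_1,\ldots,a_n$.

\begin{lem}\label{upper}
With the notation of Proposition~\ref{chain}, and with $X=(X_2,\ldots,X_{s-1})$, the chain induces $h=\rho(\omega,X)^{-1}$ on $W$.
\end{lem}

\begin{proof}
Put $U_{s+1}=U_1$, and let $y_0\in W=(U+U_1)^\perp$. For $1\leq i\leq s$, let $y_i=y_{i-1}+e_i\xi_i$ be orthogonal to $U_{i+1}$. Then $z=y_s$ equals $hy_0$. Since $y_i\perp U_i$, we have $f(e_i,z)=\sum_{j>i}f(e_i,e_j)\xi_j$ for $1\leq i<s$. For $i=1$ the left hand side vanishes, and we use this equation to eliminate $\xi_s$. The other equations become $f(X,z)=\omega\xi$, where $\xi=(\xi_2,\ldots,\xi_{s-1})$. Projecting $z-y_0=\sum e_i\xi_i$ onto $W$ gives $y_0=z-X\xi=\rho(\omega,X)z$.
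\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that such a chain exists. By Lemma~\ref{upper} and Proposition~\ref{chain}, we have $h=\rho(A,Y)$, where $A=\eps\omega^{-1}$ represents $Y$, and $\det A=\det(cg)$ for some $c$. With $\eta=f(Y,z)$ we find $f(z,hz-z)=-\eps\eta^*A^{-1}\eta$. So $A$ is not alternating. By Lemma~\ref{tri}, a change of basis, which we can choose of determinant $1$, makes $A$ upper triangular. This gives the required expression for $h$.

Conversely, let such an expression be given; we may assume $c=1$. Grouping the factors in blocks of $k$, we write $h=h_1\cdots h_{s-2}$, with $h_j=\rho(A_j,Y_j)$ and $A_j$ upper triangular. By Lemma~\ref{upper} and the proof of Corollary~\ref{three}, each pair $(\delta A_j,h_j)$ is induced by a closed chain of length $3$. We are free to replace $(x_i,a_i)$ by $(x_ib_i,b_i^\sigma a_ib_i)$, for any $b_i\neq0$.

Let $s=6$. Reversing the order of the bases, we make $A_1$ and $A_3$ lower triangular. Then $g_1=A_1^{-*}A_2$ and $g_2=A_3^{-*}A_4$ are upper triangular, and the pairs $(g_1,h_1h_2)$ and $(g_2,h_3h_4)$ are induced by closed chains of length $4$. Now $\det(g_1g_2)$ differs from $\det g$ by a norm, and rescaling one $x_i$ makes them equal. Next we rescale the $i$-th vectors of $Y_2$ and $Y_4$ by $b^{2i-k-1}$, for $1\leq i\leq k$. This does not change the determinants. Since $\K$ contains infinitely many norms, we can choose $b$ such that $g_1$ and $g_2$ each have $k$ distinct eigenvalues. By (M2), $g$ is then the product of a conjugate of $g_1$ and a conjugate of $g_2$. So $(g,h)$ is induced by a closed chain of length $6$.

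For $s>6$ we use \eqref{step} with $A=A_{s-2}$. Rescaling $Y_{s-2}$ in the same way, we can arrange that $g'$ is not scalar. Since $r_{x,a}=r_{xa^{-1},a^{-\sigma}}$, induction applies to $g'$ and $h_1\cdots h_{s-3}$. (The hypothesis on $f(z,hz-z)$ is not used in this direction.)
\end{proof}

\section{Conclusion}\label{concl}

Table~\ref{table} lists the upper bounds that we obtained for the lengths of even and odd self-projectivities. They do not depend on the rank, on the underlying (skew) field, or on the dimension of $W$. Examples~\ref{sharp} and~\ref{ex7} show that each of the numbers $4,5,6,7$ is attained, although we do not claim that every single entry is sharp. The last row is Example~\ref{unb}.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}\hline
$\Delta$&$U$&even&odd\\ \hline
symplectic&arbitrary&$4$&$5$\\
orthogonal&non-maximal&$4$&$5$\\
pseudo-quadratic&non-maximal&$6$&$5$\\
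non-embeddable&non-maximal&$6$&$5$\\ \hline
Hermitian, $w>0$&maximal&$6$&$5$\\
Hermitian, $w=0$&maximal&$6$&$7$\\
orthogonal, odd rank&maximal&$6$&$7$\\ \hline
orthogonal, even rank&maximal&\multicolumn{2}{c|}{no uniform bound}\\ \hline
\end{tabular}\vspace{.3cm}
\caption{Upper bounds for the length of a self-projectivity of $U$\label{table}}
\end{table}

\end{document}
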